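\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}

\title[Zeros of solutions of $q$-difference equations]
{A Skolem--Mahler--Lech theorem for $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a nonzero complex number that is not a root of unity, and let
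$u$ satisfy a linear recurrence whose coefficients are polynomials in
$q^n$. We prove that if the Galois group of the recurrence is virtually
abelian, then the zeros of $u$ form finitely many arithmetic progressions
together with a finite set. The same holds for every polynomial expression
in $q$-Pochhammer symbols, $q$-harmonic sums and linear recurrence
sequences. For an arbitrary recurrence we prove a weaker statement: if $q$
is not an algebraic unit, then $u$ has $O(\log^* X)$ zeros up to $X$ outside
finitely many progressions on which it vanishes.
\end{abstract}

\maketitle

\section{Introduction}

The Skolem--Mahler--Lech theorem states that the zero set of a complex
linear recurrence sequence is the union of a finite set and finitely many
arithmetic progressions. We call such a set \emph{eventually periodic}.
Rubel \cite[Problem 16]{Rub} asked whether the theorem remains true when the
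coefficients of the recurrence are polynomials in $n$; see \cite{BBY,Wib}
for partial results. More generally, one may let the coefficients be
rational functions evaluated along an orbit of a self-map of the projective
line. For maps of degree at least two the answer is positive, by work of
Ghioca and Xie \cite{GX}. Up to conjugacy, the maps of infinite order that
remain are $x\mapsto x+1$, which gives Rubel's problem, and $x\mapsto qx$.
This paper is about the second of these.

Throughout, $q\in\C^\times$ is not a root of unity, and two sequences are
identified if they agree for all large $n$. A sequence $u$ is
\emph{$q$-holonomic} if, for all large $n$,
\begin{equation}\label{eq:rec}
p_0(q^n)u(n)+p_1(q^n)u(n+1)+\cdots+p_r(q^n)u(n+r)=0,
\end{equation}
where $p_0,\dots,p_r\in\C[x]$ and $p_0p_r\neq0$.

\begin{question}\label{qu}
Is the zero set of every $q$-holonomic sequence eventually periodic?
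\end{question}

Our main result answers Question~\ref{qu} for all sequences that can be
assembled from first-order products and sums.

\begin{definition}
Let $\cR_q$ be the $\C$-algebra generated by the sequences $u$ that satisfy
either $u(n+1)=f(q^n)u(n)$ or $u(n+1)=u(n)+f(q^n)$, for some $f\in\C(x)$.
\end{definition}

All elements of $\cR_q$ are $q$-holonomic. Among them are all linear
recurrence sequences, the sequences
\begin{equation}\label{eq:basic}
\begin{gathered}
Q(n)=q^{n(n-1)/2},\qquad P_a(n)=\prod_{i=0}^{n-1}(1-aq^i),\\
H_{a,k}(n)=\sum_{i=0}^{n-1}\frac1{(1-aq^i)^k},
\end{gathered}
\end{equation}
and all finite sums of $q$-hypergeometric terms, such as products of
Gaussian binomial coefficients whose entries are linear in $n$.

\begin{theorem}\label{thm:main}
The zero set of every $u\in\cR_q$ is eventually periodic.
\end{theorem}

There is no hypothesis on the parameters, and no term is assumed to
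dominate the others. Theorem~\ref{thm:main} has the following intrinsic
form. By the Galois group of a $q$-difference system we mean its group, in
the sense of \cite{PS}, over $k_\infty=\bigcup_m\C(x^{1/m})$, for a fixed
compatible choice of roots of $q$. It is a subgroup of the Galois group over
$\C(x)$.

\begin{theorem}\label{thm:galois}
Let $\mathbf A\in\GL_r(\C(x))$, and suppose that the Galois group of the
system $Y(qx)=\mathbf A(x)Y(x)$ has commutative identity component. Let
$Y(n)\in\C^r$ satisfy $Y(n+1)=\mathbf A(q^n)Y(n)$ for large $n$. Then for
every polynomial $F$, the set $\{n:F(q^n,Y(n))=0\}$ is eventually periodic.
\end{theorem}

We do not answer Question~\ref{qu} in full. For an arbitrary Galois group we
show that any exceptional zeros must be extremely far apart, provided that
$q$ is not a unit in the ring of algebraic integers. Write $\log^*X$ for the
number of times the logarithm must be applied to $X$ to obtain a number at
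most $1$.

\begin{theorem}\label{thm:gap}
Suppose that $q$ is not an algebraic unit, and let $u$ be $q$-holonomic.
There are an integer $N\geq1$ and a real number $C>1$ such that, on each
residue class modulo $N$, one of the following holds:
\begin{itemize}
\item[(i)] $u(n)=0$ for all large $n$ in the class;
\item[(ii)] any two sufficiently large zeros $n<n'$ of $u$ in the class
satisfy $n'-n>C^n$.
\end{itemize}
In particular, the classes of the second kind contain $O(\log^*X)$ zeros
$n\leq X$.
\end{theorem}

The arithmetic of $q$-holonomic sequences was studied by B\'ezivin
\cite{Bez}. When $q$ is an indeterminate, Garoufalidis \cite{Gar} described
their degrees and leading terms. For a fixed number $q$, a general theorem
of Bell, Ghioca and Tucker \cite{BGT2} shows that the zeros form finitely
many progressions and a set of density zero. To our knowledge, this was the
best conclusion available in the generality of any of the three theorems
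above.

The usual route to finiteness is Skolem's $p$-adic method, as in
\cite{BBY,BGT1}. It needs a prime modulo which the recurrence is invertible
at every step. For algebraic $q$ there may be no such prime, since each
prime at which $q$ is a unit divides $1-q^n$ for infinitely many $n$. Nor
does the Subspace Theorem apply directly at a place where $|q|\neq1$,
because the asymptotics there involve infinite products and sums that need
not be algebraic.

Our proof of Theorem~\ref{thm:main} uses primes that depend on the zero.
Given a large zero $n$, we write $n=d+j$ with $j$ very small, and we work
modulo the primitive part of $q^d-1$. Modulo this number, $d$ consecutive
factors or summands in \eqref{eq:basic} run over a full set of $d$-th roots
of unity, so their product or sum can be evaluated. It follows that the
primitive part divides an exponential polynomial in $d$ whose roots are
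independent of $q$ and whose coefficients have small height. For a suitable
$j$ this contradicts a bound for greatest common divisors due to Grieve and
Wang \cite{GW}, which extends results of Bugeaud, Corvaja and Zannier
\cite{BCZ} and of Levin \cite{Lev}. That bound rests on the Subspace
Theorem, so our proof is ineffective. The evaluation over a full period is
classical. It underlies the $q$-Lucas theorem \cite{Ol}, congruences for
$q$-harmonic sums \cite{And}, and the study of curvatures of $q$-difference
equations \cite{DV}.

Section~\ref{sec:back} gives a normal form for elements of $\cR_q$ and
collects the Diophantine results that we use. Section~\ref{sec:div} contains
the divisibility statement just described. Theorems~\ref{thm:main}
and~\ref{thm:galois} are proved in Sections~\ref{sec:main}
and~\ref{sec:galois}. Section~\ref{sec:gap}, which is independent of the
others, proves Theorem~\ref{thm:gap} by $p$-adic analysis.

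\section{Background on products and sums}\label{sec:back}

We write $\mu_N$ for the group of $N$-th roots of unity.

\begin{definition}\label{def:data}
\emph{Admissible data} for $q$ consist of positive integers $M,N,s,\kappa$
with $M\mid N$, multiplicatively independent numbers
$t,\gamma_1,\dots,\gamma_s\in\C^\times$ with $q=t^M$, and a finite set
$A\subset\mu_N\cdot\langle t,\gamma_1,\dots,\gamma_s\rangle$. We require
that $aq^i\neq1$ for $a\in A$ and $i\geq0$, and that $a/a'\notin q^{\Z}$ for
distinct $a,a'\in A$.
\end{definition}

Given such data, write $\gamma^n=(\gamma_1^n,\dots,\gamma_s^n)$, and put
\begin{equation}\label{eq:y}
y(n)=\Bigl(n,\,\bigl(H_{a,k}(n)\bigr)_{a\in A,\,1\leq k\leq\kappa};\
t^n,\,\gamma^n,\,Q(n),\,\bigl(P_a(n)\bigr)_{a\in A}\Bigr).
\end{equation}
This is a point of the group
$G=\Ga^{1+\kappa|A|}\times\Gm^{s+2+|A|}$. We write the law of $G$ as a
product, although it is addition in the coordinates before the semicolon.

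\begin{lemma}\label{lem:normal}
Let $u\in\cR_q$. There are admissible data, a nonzero $W\in\C[x]$, and
regular functions $F_0,\dots,F_{N-1}$ on $G$ such that
$W(q^n)u(n)=F_\ell(y(n))$ for all large $n\equiv\ell\pmod N$.
\end{lemma}

\begin{proof}
Only finitely many generators of $\cR_q$ occur in $u$. For a nonzero
generator of the first kind, factor $f$ as
$\lambda x^e\prod(1-bx)^{\pm1}$. For one of the second kind, write $f$ as a
linear combination of terms $x^e$ and $(1-bx)^{-k}$. Let $A$ contain one
representative of each class modulo $q^{\Z}$ in which some $b$ lies, the
trivial class being represented by $q$.

For fixed $m\in\Z$, both $P_a(n+m)/P_a(n)$ and $H_{a,k}(n+m)-H_{a,k}(n)$ are
rational functions of $q^n$. So is $\sum_{i<n}q^{ei}$, unless $e=0$, when
this sum is $n$. Hence, for suitable $W$ and $\kappa$, the sequence
$W(q^n)u(n)$ is a polynomial in $n$, $q^n$, $Q(n)^{\pm1}$, and the sequences
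$\lambda^n$, $P_a(n)^{\pm1}$ and $H_{a,k}(n)$ with $k\leq\kappa$.

Consider the group generated by $q$, $A$ and the numbers $\lambda$, enlarged
if necessary to have rank at least two. It has a basis
$t,\gamma_1,\dots,\gamma_s$ modulo torsion such that $q/t^M$ is a root of
unity for some $M\geq1$. Multiplying $t$ by a root of unity, we arrange that
$q=t^M$. The group then lies in
$\mu_N\cdot\langle t,\gamma_1,\dots,\gamma_s\rangle$ for some multiple $N$
of $M$. On a residue class modulo $N$, each $\lambda^n$ is a constant times
a Laurent monomial in $t^n$ and $\gamma^n$.
\end{proof}

The next proof uses the standard independence argument for products and
sums; compare Karr \cite{Karr}.

\begin{lemma}\label{lem:density}
If $F$ is a nonzero regular function on $G$, then $\{n:F(y(n))=0\}$ has
density zero.
\end{lemma}

\begin{proof}
The points $y(n)$ form a well-defined orbit of a rational self-map of $G$.
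By \cite[Corollary 1.5]{BGT2}, the times at which such an orbit lies in a
closed subvariety form finitely many arithmetic progressions and a set of
Banach density zero. So it suffices to show that $F(y(n))$ cannot vanish for
all large $n$ in a residue class modulo some $R\geq1$.

Write $x$ for the coordinate $t^n$, write $Y_i$ for the other multiplicative
coordinates, and write $Z_l$ for the additive ones. The shift $n\mapsto n+R$
induces an automorphism $\sigma$ of $\C(x)[Y,Z]$ with $\sigma x=t^Rx$,
$\sigma Y_i=\phi_iY_i$ and $\sigma Z_l=Z_l+\psi_l$. The $\phi_i$ are
\[
\gamma_1^R,\dots,\gamma_s^R,\qquad q^{R(R-1)/2}x^{MR},\qquad
\prod_{i=0}^{R-1}(1-aq^ix^M)\quad(a\in A),
\]
and the $\psi_l$ are $R$ and the sums $\sum_{i=0}^{R-1}(1-aq^ix^M)^{-k}$. By
admissibility, the zeros of the polynomials $1-aq^ix^M$, for $a\in A$ and
$0\leq i<R$, lie in pairwise distinct cosets of $t^{R\Z}$ in $\C^\times$.

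No nontrivial Laurent monomial in the $\phi_i$ has the form $\sigma g/g$
with $g\in\C(x)^\times$. Indeed, the orders of $\sigma g/g$ sum to zero on
each coset, so the products indexed by $A$ do not occur. The value of
$\sigma g/g$ at $0$ is a power of $t$, which excludes the other $\phi_i$.

Similarly, no nontrivial $\C$-linear combination of the $\psi_l$ has the
form $\sigma g-g$. Indeed, $\sigma g-g$ cannot have exactly one pole in a
coset, and its Laurent expansion at $0$ has no constant term.

Let $I\subset\C(x)[Y,Z]$ be the ideal of polynomials that vanish at $y(n)$
for all large $n$ in the class. Then $\sigma I\subset I$. Suppose that
$I\neq0$, and take a monic $f\in I$ whose leading monomial
$Y^\alpha Z^\beta$ is least for the graded lexicographic order. Minimality
gives $\sigma f=\phi^\alpha f$. Write $f=\sum Y^{\alpha'}f_{\alpha'}(Z)$.
The leading coefficient $g$ of a nonzero $f_{\alpha'}$ satisfies
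$\sigma g/g=\phi^{\alpha-\alpha'}$, so $\alpha'=\alpha$. Thus
$f=Y^\alpha f_\alpha(Z)$ and $\sigma f_\alpha=f_\alpha$. Since
$Y^\alpha\notin I$, the polynomial $f_\alpha$ has positive degree. The
derivations $\partial/\partial Z_l$ commute with $\sigma$, so
differentiation produces a $\sigma$-invariant polynomial $\sum c_lZ_l+g$ of
degree one. The $c_l$ are invariant, hence constant, and
$\sum c_l\psi_l=g-\sigma g$. This is impossible, so $I=0$.
\end{proof}

For the rest of this section, $K$ is a number field and $S$ is a finite set
of its places, containing the archimedean ones. We write $\cO_S$ for the
ring of $S$-integers, $h$ for the logarithmic height relative to $K$, and
$v_\fp$ for the normalized valuation at a prime $\fp$. The following
estimate is well known; compare Schinzel \cite{Sch}.

\begin{lemma}\label{lem:primitive}
Suppose that $q\in\cO_S^\times$, and that $S$ contains the primes above $2$
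and the primes ramified over $\Q$. Let $\mathcal P_d$ be the set of primes
$\fp\notin S$ modulo which $q$ has order exactly $d$. Then
\[
\sum_{\fp\in\mathcal P_d}v_\fp(q^d-1)\log\Nm\fp=\varphi(d)h(q)+o(d).
\]
\end{lemma}

\begin{proof}
For $v\in S$ and $e\geq1$ we have
$\log|q^e-1|_v=e\log^+|q|_v+O(\log 2e)$. This is elementary unless $v$ is
archimedean and $|q|_v=1$, in which case it follows from Baker's bound for
linear forms in logarithms. Let $\Phi_d$ be the $d$-th cyclotomic
polynomial. The product formula and M\"obius inversion give
\[
\sum_{\fp\notin S}v_\fp(\Phi_d(q))\log\Nm\fp=\varphi(d)h(q)+o(d).
\]
For $\fp\in\mathcal P_d$ we have $v_\fp(\Phi_d(q))=v_\fp(q^d-1)$. Any other
$\fp\notin S$ dividing $\Phi_d(q)$ lies above a prime $p\mid d$, and then
\[
v_\fp(\Phi_d(q))\leq v_\fp\Bigl(\frac{q^d-1}{q^{d/p}-1}\Bigr)=v_\fp(p).
\]
These primes contribute $O(\log d)$.
\end{proof}

We use the following case of \cite[Theorem 1.2]{GW}. Put
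$v_\fp^+=\max(v_\fp,0)$.

\begin{theorem}[Grieve--Wang]\label{thm:GW}
Let $\mathbf u_\nu\in(\cO_S^\times)^m$ be a sequence of points, let $h_\nu$
be the largest height of a coordinate of $\mathbf u_\nu$, and suppose that
$h_\nu\to\infty$. Let $f_\nu,g_\nu\in K[X_1,\dots,X_m]$ be coprime
polynomials of fixed positive degrees, with $f_\nu(0)\neq0$, whose
coefficients have height $o(h_\nu)$. Let $\epsilon>0$. Then at least one of
the following holds:
\begin{itemize}
\item[(i)] for infinitely many $\nu$,
\[
\sum_{\fp\notin S}\min\bigl\{v_\fp^+(f_\nu(\mathbf u_\nu)),
v_\fp^+(g_\nu(\mathbf u_\nu))\bigr\}\log\Nm\fp<\epsilon h_\nu;
\]
\item[(ii)] there are a finite union $Z$ of proper algebraic subgroups of
$\Gm^m$ and points $\mathbf c_\nu$ of height $o(h_\nu)$ such that
$\mathbf u_\nu\in\mathbf c_\nu Z$ for all $\nu$.
\end{itemize}
\end{theorem}

\section{A divisibility lemma}\label{sec:div}

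In this section we fix admissible data and a nonzero regular function $F$ on
$G$, all defined over a number field $K\supset\mu_N$. We choose $S$ so that
$t$ and the $\gamma_i$ are $S$-units and $F$ has coefficients in $\cO_S$. We
also put into $S$ the ramified primes, and the primes of residue
characteristic at most $\max(3N,\kappa+1)$. Write each $a\in A$ as
\[
a=\zeta_at^{e_a}\gamma_1^{c_{a,1}}\cdots\gamma_s^{c_{a,s}},\qquad
\zeta_a\in\mu_N,\quad e_a\in\Z,\quad c_a\in\Z^s.
\]
We consider pairs of integers $d\geq1$ and $j$ such that
\begin{equation}\label{eq:dj}
2N\mid d,\qquad 0\leq j\leq d,\qquad d\geq|e_a|\ \text{ for all }a\in A.
\end{equation}

\begin{lemma}\label{lem:div}
There is a nonzero regular function $E(g,D,V)$ on
$G\times\mathbb A^1\times\Gm^s$, defined over $K$, with the following
property. If $(d,j)$ satisfies \eqref{eq:dj} and $F(y(d+j))=0$, then
\[
v_\fp\bigl(E(y(j),d,\gamma^d)\bigr)\geq v_\fp(q^d-1)
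\qquad\text{for all }\fp\in\mathcal P_d.
\]
\end{lemma}

\begin{proof}
We first express the relevant sums in terms of products. Let
$\theta=z\,\partial/\partial z$. For $\Pi(z)=\prod_{i=1}^D(1-\xi_iz)$, put
$U_k(z)=\sum_{i=1}^D(1-\xi_iz)^{-k}$. Then $U_1=D-\theta\Pi/\Pi$ and
$U_{k+1}=U_k+\theta U_k/k$. Hence, for $1\leq k\leq\kappa$,
\begin{equation}\label{eq:Psi}
\Pi^kU_k=\Psi_k(D,\Pi,\theta\Pi,\dots,\theta^k\Pi),
\end{equation}
where $\Psi_k$ is a universal polynomial over $\Z[1/\kappa!]$. Let $s_i(D)$
be the polynomial $\sum_{l=0}^{D-1}l^i$, so that $s_0(D)=D$. For
$i\leq\kappa$ its coefficients lie in $\cO_S$. Define
\begin{align*}
B_k(D,\alpha)&=(1-\alpha)^{-k}\,
\Psi_k(D,1-\alpha,-D\alpha,\dots,-D^k\alpha),\\
B_k^*(D)&=D^{-k}\,\Psi_k(D-1,s_0(D),\dots,s_k(D)).
\end{align*}

Given $\omega\in\mu_M$, call $a\in A$ \emph{resonant} if $c_a=0$ and
$\omega^{e_a}=1$. A \emph{type} $\tau$ consists of an element
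$\omega\in\mu_M$ and, for each resonant $a$, an integer $m_a$ with
$0<|m_a|\leq3N$. There are finitely many types. For a given type, put
\[
\alpha_a=\omega^{e_a}V^{c_a},\qquad
\Delta_\tau(D,V)=D\prod_{a\text{ not resonant}}(1-\alpha_a),
\]
and, for resonant $a$, put $\pi_a=1-(1+X)^{m_a/N}$. The series $\pi_a$ is
$X$ times a unit of $\cO_S[[X]]$. Also $\Delta_\tau(d,\gamma^d)\neq0$ for
all $d\geq1$, because the $\gamma_i$ are multiplicatively independent.

The following table defines a point $z_\tau(X)$ of $G$ over $\cO_S((X))$,
and a point $b_\tau(D,V)$ of $G$ over
$\cO_S[D,V^{\pm1},\Delta_\tau^{-1}]$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{coordinate}&z_\tau(X)&b_\tau(D,V)\\ \hline
n&0&D\\
H_{a,k},\ a\text{ not resonant}&0&B_k(D,\alpha_a)\\
H_{a,k},\ a\text{ resonant}&\pi_a^{-k}&B_k^*(D)\\ \hline
t^n&\omega(1+X)^{1/M}&1\\
\gamma^n&1&V\\
Q&-1&1\\
P_a,\ a\text{ not resonant}&1&1-\alpha_a\\
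P_a,\ a\text{ resonant}&\pi_a&D
\end{array}
\]

Now fix $(d,j)$ satisfying \eqref{eq:dj}, and fix $\fp\in\mathcal P_d$. Put
$v=v_\fp$, $\pi=q^d-1$ and $w=v(\pi)$. Note that $v(d)=0$, since $d$ is the
order of an element of the multiplicative group of the residue field.

\begin{claim}\label{cl:period}
There is a type $\tau$ with the following property. If
$\eta_0=v(\Delta_\tau(d,\gamma^d))$ is less than $w$, then
\[
y(d+j)=z_\tau(\pi)\cdot y(j)\cdot b_\tau(d,\gamma^d)\cdot\varepsilon
\qquad\text{in }G(K_\fp),
\]
where each coordinate of $\varepsilon$ differs from that of the identity by
an element of valuation at least $w-(\kappa+1)\eta_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:period}]
Let $\omega\in\mu_M$ be congruent to $t^d$ modulo $\fp$. By the uniqueness
in Hensel's lemma, $t^d=\omega(1+\pi)^{1/M}$. So the formula is exact in the
coordinates $n$, $t^n$ and $\gamma^n$. Since $q^{d/2}-1$ is a unit, we have
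$q^{d/2}\equiv-1\pmod\pi$, and therefore
\[
Q(d+j)/Q(j)=q^{dj}(q^{d/2})^{d-1}\equiv-1\pmod\pi.
\]

Let $a\in A$, and evaluate $\alpha_a$ at $V=\gamma^d$, so that
$a^d\equiv\alpha_a\pmod\pi$. Modulo $\pi$, the numbers
$q^j,\dots,q^{j+d-1}$ are $d$-th roots of unity whose differences are units.
Hence
\begin{equation}\label{eq:period}
\Pi_a(z):=\prod_{i=j}^{j+d-1}(1-aq^iz)\equiv1-\alpha_az^d\pmod\pi.
\end{equation}
We have $P_a(d+j)/P_a(j)=\Pi_a(1)$, and $H_{a,k}(d+j)-H_{a,k}(j)$ is the sum
$U_k(1)$ attached to $\Pi_a$.

Suppose that $a$ is not resonant. Then $v(1-\alpha_a)\leq\eta_0<w$, so
$\Pi_a(1)/(1-\alpha_a)-1$ has valuation at least $w-\eta_0$. By
\eqref{eq:Psi} and \eqref{eq:period}, the $\fp$-adic integers
$\Pi_a(1)^kU_k(1)$ and $(1-\alpha_a)^kB_k(d,\alpha_a)$ are congruent modulo
$\pi$. It follows that $v(U_k(1)-B_k(d,\alpha_a))\geq w-(k+1)\eta_0$.

Suppose that $a$ is resonant. Then $a^d\equiv1\pmod\fp$, so there is exactly
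one $i$ with $j\leq i<j+d$ for which $\beta=aq^i$ is congruent to $1$ modulo
$\fp$. We have $\beta^N=q^{(N/M)(e_a+Mi)}$, so
\[
m_a:=\frac{N(e_a+Mi)}{Md}
\]
is an integer. By \eqref{eq:dj}, $|m_a|\leq3N$. If $m_a$ were zero, then
$\beta$ would be an $N$-th root of unity congruent to $1$, hence equal to
$1$, contrary to admissibility. Thus $\omega$ and the $m_a$ form a type.
Moreover $\beta=(1+\pi)^{m_a/N}$, which means that $1-\beta=\pi_a(\pi)$.

Write $\Pi_a(z)=(1-\beta z)\Pi_a^*(z)$. Since $\beta\equiv1\pmod\pi$, we may
cancel $1-z$ in \eqref{eq:period} to obtain
\[
\Pi_a^*(z)\equiv1+z+\cdots+z^{d-1}\pmod\pi.
\]
Hence $\Pi_a^*(1)$ is congruent to the unit $d$. By \eqref{eq:Psi}, the sum
$U_k(1)$ attached to $\Pi_a^*$ is congruent to $B_k^*(d)$. The omitted
factor and summand are exactly $\pi_a(\pi)$ and $\pi_a(\pi)^{-k}$. This
proves the claim.
\end{proof}

For each type $\tau$, translation by $z_\tau(X)$ is an automorphism of $G$
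over $K((X))$. We can therefore write
\begin{equation}\label{eq:expand}
F(z_\tau(X)\cdot g)=X^{l_\tau}\sum_{i\geq0}f_{\tau,i}(g)X^i,
\qquad l_\tau\in\Z,\quad f_{\tau,0}\neq0.
\end{equation}
All the $f_{\tau,i}$ are $\cO_S$-linear combinations of one finite set of
monomials on $G$. Let $\Theta_\tau(g,D,V)$ be the product of
$\Delta_\tau(D,V)$ and of all the coordinates $P_a$ of $g$. Put
\[
\eta=v\bigl(\Theta_\tau(y(j),d,\gamma^d)\bigr)\geq\eta_0,\qquad
g_0=y(j)\cdot b_\tau(d,\gamma^d).
\]
The additive coordinates of $g_0$ have valuation at least $-\kappa\eta$, and
its multiplicative coordinates have valuation between $0$ and $\eta$. Hence
there is a positive integer $c$, independent of $\tau$, $d$, $j$ and $\fp$,
such that $v(f_{\tau,0}(g_0))\geq-c\eta$. If $\tau$ is the type given by
Claim~\ref{cl:period} and $w>(\kappa+1)\eta$, then $g_0\varepsilon$ obeys
the same bounds as $g_0$. After enlarging $c$, we have in that case
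\begin{equation}\label{eq:error}
v(f_{\tau,i}(g_0\varepsilon))\geq-c\eta,\qquad
v\bigl(f_{\tau,0}(g_0\varepsilon)-f_{\tau,0}(g_0)\bigr)\geq w-c\eta.
\end{equation}

Define
\[
E_\tau(g,D,V)=\Theta_\tau(g,D,V)^{c+\kappa+1}\,
f_{\tau,0}\bigl(g\cdot b_\tau(D,V)\bigr),\qquad E=\prod_\tau E_\tau.
\]
For $c$ large, each $E_\tau$ is regular. It is nonzero because translation
by $b_\tau$ is an automorphism of $G$ over $K(D,V)$. For every type, the
value $E_\tau(y(j),d,\gamma^d)$ has valuation at least
$(\kappa+1)\eta\geq0$.

It remains to show that this valuation is at least $w$ for the type given by
Claim~\ref{cl:period}, when $F(y(d+j))=0$. This is clear if
$w\leq(\kappa+1)\eta$. Otherwise the claim and \eqref{eq:expand} give
$\sum_if_{\tau,i}(g_0\varepsilon)\pi^i=0$. Then \eqref{eq:error} yields
$v(f_{\tau,0}(g_0))\geq w-c\eta$, which suffices.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

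\begin{proof}
By Lemma~\ref{lem:normal}, it is enough to prove that $F(y(n))$ has only
finitely many zeros, for any admissible data and any nonzero regular
function $F$ on $G$. Suppose that it has infinitely many.

{\bf Step (i).} We reduce to a number field. We use the following
specialization theorem \cite[Theorem 7]{Rum}. Given a finitely generated
subring $R\subset\C$, a nonzero element of $R$, and a finitely generated
torsion-free subgroup of $R^\times$, there is a homomorphism
$R\to\overline\Q$ that does not kill the element and is injective on the
subgroup.

Let $R$ be generated by $\mu_N$, $t^{\pm1}$, the $\gamma_i^{\pm1}$ and the
coefficients of $F$. Apply the theorem to a nonzero coefficient of $F$ and
the group $\langle t,\gamma_1,\dots,\gamma_s\rangle$. The resulting
homomorphism is injective on
$\mu_N\cdot\langle t,\gamma_1,\dots,\gamma_s\rangle$, so it carries our data
to admissible data. It kills none of the numbers $1-aq^i$ with $i\geq0$, so
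it extends to a ring containing all coordinates of all the $y(n)$. Each zero
therefore remains a zero after specialization. We may thus assume that we
are in the setting of Section~\ref{sec:div}. Let $E$ be given by
Lemma~\ref{lem:div}.

{\bf Step (ii).} We split each large zero as $n=d+j$. Let $e(g,D)\neq0$ be
the coefficient of some monomial in $V$ in $E$, and let $e_0(g)\neq0$ be its
leading coefficient as a polynomial in $D$.

Let $n$ be large, and put $J=(\log n)^{1/3}$. A positive integer at most $n$
has $O(\log n)$ prime factors. Separating the primes $p>\log n$, we obtain
\[
\sum_{0\leq j\leq J}\ \sum_{p\mid n-j}\frac1p\ \leq\
\sum_{p\leq\log n}\frac1p\Bigl(\frac Jp+1\Bigr)+O(J)=O(J).
\]
At least $J/(3N)$ of these $j$ are congruent to $n$ modulo $2N$. For at
least half of those, $\sum_{p\mid n-j}1/p$ is bounded in terms of $N$, and
so $\varphi(n-j)\geq\delta(n-j)$ with $\delta=\delta(N)>0$. By
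Lemma~\ref{lem:density}, only $o(J)$ integers $j\leq J$ satisfy
$e_0(y(j))=0$. Hence every large zero $n$ can be written as $d+j$, where
\eqref{eq:dj} holds and
\begin{equation}\label{eq:choice}
j\leq(\log n)^{1/3},\qquad\varphi(d)\geq\delta d,\qquad e_0(y(j))\neq0.
\end{equation}

{\bf Step (iii).} We construct the polynomials to which
Theorem~\ref{thm:GW} will be applied. The coordinates of $y(j)$ have height
$O(1+j^2)=O((\log n)^{2/3})$. The same bound therefore holds for the roots
of the nonzero polynomial $e(y(j),D)$. So $d$ is not one of these roots when
$n$ is large, and the Laurent polynomial $E(y(j),d,V)$ in $V$ is nonzero.
Multiplying it by a fixed monomial in $V$, we obtain a polynomial $g_n(V)$
of bounded positive degree, whose coefficients have height $O(\log n)$.
After passing to an infinite set of zeros $n$, we may assume that its degree
is constant.

{\bf Step (iv).} Apply Theorem~\ref{thm:GW} to the points $(q^d,\gamma^d)$
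and the polynomials $X-1$ and $g_n(V)$. These are coprime because $g_n$ does
not involve $X$. The largest height of a coordinate of $(q^d,\gamma^d)$ is a
positive constant times $d$.

If alternative (ii) held, some nontrivial character $\chi$ of $\Gm^{s+1}$
would satisfy $d\,h(\chi(q,\gamma))=o(d)$ along an infinite set of $n$. Then
$\chi(q,\gamma)$ would be a root of unity, contrary to multiplicative
independence. Thus alternative (i) holds for every $\epsilon>0$. On the
other hand, Lemma~\ref{lem:div}, Lemma~\ref{lem:primitive} and
\eqref{eq:choice} give
\[
\sum_{\fp\notin S}\min\bigl\{v_\fp^+(q^d-1),v_\fp^+(g_n(\gamma^d))\bigr\}
\log\Nm\fp\ \geq\ \delta h(q)d-o(d).
\]
Since $h(q)>0$, this is a contradiction when $\epsilon$ is small.
\end{proof}

\section{Proof of Theorem~\ref{thm:galois}}\label{sec:galois}

\begin{proof}
Let $\cG\subset\GL_r$ be the Galois group. By the reduction theorem for
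difference systems (\cite[Propositions 1.20 and 1.21]{PS}; see \cite{Hen}
for the field $k_\infty$), there is $U\in\GL_r(k_\infty)$ such that
\[
B(x)=U(qx)\mathbf A(x)U(x)^{-1}\in\cG(k_\infty).
\]
Replacing $x$ and $q$ by suitable roots, we may assume that $U$ and $B$ are
defined over $\C(x)$. Let $\cG^\circ$ be the identity component of $\cG$,
and let $N$ be its index. The image of $B(x)$ in the finite group
$\cG/\cG^\circ$ is constant, so
\[
B_N(x)=B(q^{N-1}x)\cdots B(qx)B(x)\in\cG^\circ(\C(x)).
\]

Fix $\ell$, and put $n=Nm+\ell$. For large $m$ we have
$U(q^n)Y(n)=g(m)Y_0$, where $Y_0$ is a constant vector and
$g(m)\in\cG^\circ(\C)$ satisfies
\[
g(m+1)=B_N(q^\ell q^{Nm})\,g(m).
\]
The connected commutative linear group $\cG^\circ$ is a product of copies of
$\Ga$ and $\Gm$. The coordinates of $g(m)$ in this product, and the inverses
of the multiplicative ones, are generators of $\cR_{q^N}$. So the matrix
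entries of $g(m)$ lie in $\cR_{q^N}$. This ring also contains all rational
functions of $q^{Nm}$, and hence it contains $m\mapsto F(q^n,Y(n))$. Now
apply Theorem~\ref{thm:main} for each $\ell=0,\dots,N-1$.
\end{proof}

\section{Arbitrary recurrences}\label{sec:gap}

In this section $L$ is a finite extension of $\Q_p$, enlarged when
necessary, with $|p|=1/p$. We assume that $q\in L$ and $0<|q|<1$, and that
$u$ is an $L$-valued solution of a recurrence \eqref{eq:rec} over $L$. By an
\emph{exponential polynomial} we mean a finite sum $\sum f_i(n)\lambda_i^n$
with nonzero polynomials $f_i$ and distinct $\lambda_i\neq0$. The
$\lambda_i$ are its \emph{roots}.

The first lemma determines the growth of $u$. Results of this kind go back,
in the $p$-adic case, to B\'ezivin and Boutabaa \cite{BB}. We include a
direct proof.

\begin{lemma}\label{lem:growth}
If $u$ is not eventually zero, then there is $\mu\in\Q$ such that
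\[
\rho=\limsup_{n\to\infty}\bigl(|u(n)|\,|q|^{-\mu n(n-1)/2}\bigr)^{1/n}
\]
is finite and nonzero.
\end{lemma}

\begin{proof}
Normalize the valuation by $v(q)=1$. Consider only the indices $i$ with
$p_i\neq0$, and let $o_i$ be the order of $p_i$ at $0$, so that
$v(p_i(q^n))=o_in+O(1)$ for large $n$. Call a real number $\mu$ a
\emph{slope} if $\min_i(o_i+i\mu)$ is attained at least twice. There are
finitely many slopes, and they are rational.

Let $\alpha<\beta$, and suppose that $(\alpha,\beta)$ contains no slope. We
first prove that
\begin{equation}\label{eq:jump}
\frac{v(u(n))-\alpha\binom n2}{n}\to+\infty
\quad\Longrightarrow\quad v(u(n))\geq\beta\binom n2-O(n).
\end{equation}
One index $i_0$ minimizes $o_i+i\mu$ for all $\mu\in(\alpha,\beta)$. Choose
$c$ large, and then $n_0$ large. Let $W$ be any real sequence with
\[
\alpha n+c\leq W(n+1)-W(n)\leq\beta n-c\qquad(n\geq n_0).
\]
Then, for $n\geq n_0$ and $i\neq i_0$,
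\[
v(p_i(q^n))+W(n+i)>v(p_{i_0}(q^n))+W(n+i_0).
\]
Here we use the lower bound on the increments when $i>i_0$, and the upper
bound when $i<i_0$. By \eqref{eq:rec}, the function $v(u(n))-W(n)$ on
$n\geq n_0$ cannot attain a finite minimum at an index $n\geq n_0+r$.

Given $m\geq n_0+r$, take $W(n_0)=0$, with increments $\beta n-c$ for $n<m$
and $\alpha n+c$ for $n\geq m$. Under the hypothesis of \eqref{eq:jump},
$v(u(n))-W(n)$ tends to infinity. Its minimum is thus attained in
$[n_0,n_0+r)$, and so does not depend on $m$. This gives
$v(u(m))\geq W(m)-O(1)$, which proves \eqref{eq:jump}.

Since $p_0p_r\neq0$, the recurrence can be solved in both directions. Hence
$\min_{0\leq i<r}v(u(n+i))$ is finite for large $n$, and changes by $O(n)$
at each step. It follows that
\[
\mu=\sup\Bigl\{\alpha: v(u(n))\geq\alpha\binom n2-O(n)\Bigr\}
\]
is finite. It is a slope, since otherwise \eqref{eq:jump} would apply with
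$\alpha<\mu<\beta$. Applying \eqref{eq:jump} with $\beta=\mu$ shows that
$\rho<\infty$. If $\rho$ were zero, then \eqref{eq:jump} would apply with
$\alpha=\mu$, contrary to the definition of $\mu$.
\end{proof}

With $\mu$ as in Lemma~\ref{lem:growth}, choose $e\geq1$ with $e\mu\in\Z$
and $q_1$ with $q_1^e=q$. Put
$\tilde u(n)=q_1^{-e\mu n(n-1)/2}u(n)$.

\begin{lemma}\label{lem:asymp}
After a finite extension of $L$, there is a finitely generated group
$\Gamma\subset L^\times$ with the following property. For every
$\epsilon>0$, there is an exponential polynomial $E$ with roots in $\Gamma$
such that $\tilde u(n)=E(n)+O(\epsilon^n)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shift of sequences. Rewrite \eqref{eq:rec} in terms of
$\tilde u$, and divide by the lowest power of $q_1^n$ that occurs. The
result is a finite relation
\[
\sum_{k\geq0}q_1^{kn}\,(\chi_k(\sigma)\tilde u)(n)=0,
\]
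with polynomials $\chi_k$ and $\chi_0\neq0$. Let $\Gamma$ be generated by
$q_1$ and the nonzero roots of $\chi_0$.

The assertion holds for $\epsilon>\rho$, with $E=0$. Suppose that it holds
for $\epsilon$. Choose $\epsilon'$ between $|q_1|\epsilon$ and
$|q_1|^{1/2}\epsilon$, different from the absolute values of the roots of
$\chi_0$. By the relation, $\chi_0(\sigma)\tilde u$ is an exponential
polynomial with roots in $\Gamma$, plus $O(\epsilon'^n)$.

Let $\lambda$ be a root of $\chi_0$. If $(\sigma-\lambda)z$ has this form,
then so does $z$. This is trivial for $\lambda=0$. For $\lambda\neq0$, the
operator $\sigma-\lambda$ is surjective on exponential polynomials with
roots in $\Gamma$, and its kernel is spanned by $\lambda^n$. An error
$\xi(n)=O(\epsilon'^n)$ has the preimage
$\sum_{i<n}\lambda^{n-1-i}\xi(i)$ if $|\lambda|<\epsilon'$, and the preimage
$-\sum_{i\geq n}\lambda^{n-1-i}\xi(i)$ if $|\lambda|>\epsilon'$. In each
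case the preimage is $O(\epsilon'^n)$.

Removing the linear factors of $\chi_0$ one at a time proves the assertion
for $\epsilon'$. Repeating the argument makes $\epsilon$ arbitrarily small.
\end{proof}

The argument for the next lemma is that of Benedetto, Ghioca, Kurlberg and
Tucker \cite[Lemma 3.1]{BGKT}.

\begin{lemma}\label{lem:gaps}
Let $E\neq0$ be an exponential polynomial over $L$ whose roots generate a
torsion-free group. Let $\epsilon>0$ be less than the largest absolute value
of a root, and let $\mathcal S$ be a set of positive integers on which
$E(n)=O(\epsilon^n)$. There are $N\geq1$ and $C>1$ such that $n'-n>C^n$ for
all sufficiently large $n<n'$ in $\mathcal S$ with $n\equiv n'\pmod N$.
\end{lemma}

\begin{proof}
We may assume that the largest roots are units. Let $E_0$ be the sum of the
corresponding terms. Then $E_0(n)=O(\vartheta^n)$ on $\mathcal S$, for some
$0<\vartheta<1$. Choose $N_0$ so that the $N_0$-th powers of the roots of
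$E_0$ are close to $1$. For each $\ell$, the function
$m\mapsto E_0(N_0m+\ell)$ is then given by a power series $f$ converging on
$\Z_p$. This series is nonzero, because the $N_0$-th powers of the roots are
distinct.

By Strassman's theorem, $f$ has finitely many zeros in $\Z_p$. Let $k\geq1$
bound their multiplicities. By compactness, if $n=N_0m+\ell\in\mathcal S$ is
large, then $m$ lies within $O(\vartheta^{n/k})$ of a zero of $f$. Choose
$b$ so that, for every $\ell$, distinct zeros are incongruent modulo $p^b$,
and put $N=N_0p^b$. If $n<n'$ are large elements of $\mathcal S$ that are
congruent modulo $N$, then $m$ and $m'$ are close to the same zero. Hence
\[
\frac1{n'-n}\leq|n'-n|=O(\vartheta^{n/k}),
\]
and any $C$ with $1<C<\vartheta^{-1/k}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The number $q$, the coefficients of \eqref{eq:rec} and the values of $u$ lie
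in a finitely generated field. Since $q$ is not an algebraic unit, this
field embeds in a finite extension $L$ of some $\Q_p$ in such a way that
$|q|\neq1$. A $q$-holonomic sequence is also $q^{-1}$-holonomic, so we may
assume that $|q|<1$.

We argue by induction on the order $r$, for all such $q$ and $L$ at once. We
may assume that $u$ is not eventually zero, which disposes of $r=0$. Let $N$
be the order of the torsion subgroup of the group $\Gamma$ of
Lemma~\ref{lem:asymp}. It suffices to prove the theorem for each of the
sequences $u_\ell(m)=u(Nm+\ell)$, because we may then refine the modulus and
decrease $C$. Let $\rho_\ell$ be the upper limit of $|\tilde u(n)|^{1/n}$
over $n\equiv\ell\pmod N$.

Suppose that $\rho_\ell>0$, and apply Lemma~\ref{lem:asymp} with
$\epsilon<\rho_\ell$. The roots of $m\mapsto E(Nm+\ell)$ lie in the
torsion-free group of $N$-th powers in $\Gamma$. One of them has absolute
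value at least $\rho_\ell^N>\epsilon^N$. At the zeros of $u_\ell$ we have
$E(Nm+\ell)=O(\epsilon^{Nm})$, so Lemma~\ref{lem:gaps} applies.

Suppose that $\rho_\ell=0$. By \eqref{eq:rec}, every fixed shift of $u$ is a
linear combination of $u(n),\dots,u(n+r-1)$ with coefficients rational in
$q^n$. In particular,
\[
u(n+kN)=\sum_{i=0}^{r-1}c_{k,i}(q^n)\,u(n+i)\qquad(0\leq k<r),
\]
with $c_{k,i}\in L(x)$. If the matrix $(c_{k,i})$ were invertible, then each
of $\tilde u(n),\dots,\tilde u(n+N-1)$ would be a linear combination of the
$\tilde u(n+kN)$, with coefficients of at most exponential growth. Taking
$n\equiv\ell\pmod N$ would give $\rho=0$, contrary to
Lemma~\ref{lem:growth}. So the matrix is singular, and $u_\ell$ satisfies a
recurrence of order less than $r$ with $q^N$ in place of $q$. The induction
hypothesis applies to it.

Finally, in a class of the second kind, consecutive large zeros satisfy
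$n'>C^n$. Such a class therefore contains $O(\log^*X)$ zeros up to $X$.
\end{proof}

\begin{remark}
Neither of our arguments settles Question~\ref{qu} in general. To deduce
finiteness in Theorem~\ref{thm:gap}, one would want to rule out
exponentially good integer approximations to the zeros of the series $f$ in
Lemma~\ref{lem:gaps}. We have no arithmetic control of the coefficients of
$f$. To extend Lemma~\ref{lem:div} to noncommutative groups, one would need
to evaluate the matrix product
$\mathbf A(q^{j+d-1})\cdots\mathbf A(q^j)$ modulo the primitive part of
$q^d-1$. We know no substitute for \eqref{eq:period} in that case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{And} G.~E. Andrews, \emph{$q$-analogs of the binomial coefficient
congruences of Babbage, Wolstenholme and Glaisher}, Discrete Math.
\textbf{204} (1999), 15--25.

\bibitem{BBY} J.~P. Bell, S.~N. Burris, and K.~Yeats, \emph{On the set of
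zero coefficients of a function satisfying a linear differential equation},
Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 235--247.

\bibitem{BGT1} J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical
Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010),
1655--1675.

\bibitem{BGT2} J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical
Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math.
\textbf{53} (2015), 313--328.

\bibitem{BGKT} R.~L. Benedetto, D.~Ghioca, P.~Kurlberg, and T.~J. Tucker,
\emph{A gap principle for dynamics}, Compos. Math. \textbf{146} (2010),
1056--1072. Numbering as in the preprint of October 2008.

\bibitem{Bez} J.-P. B\'ezivin, \emph{Les suites $q$-r\'ecurrentes
lin\'eaires}, Compositio Math. \textbf{80} (1991), 285--307.

\bibitem{BB} J.-P. B\'ezivin and A.~Boutabaa, \emph{Sur les \'equations
fonctionnelles $p$-adiques aux $q$-diff\'erences}, Collect. Math.
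\textbf{43} (1992), 125--140.

\bibitem{BCZ} Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound
for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003),
79--84.

\bibitem{DV} L.~Di~Vizio, \emph{Arithmetic theory of $q$-difference
equations: the $q$-analogue of Grothendieck--Katz's conjecture on
$p$-curvatures}, Invent. Math. \textbf{150} (2002), 517--578.

\bibitem{Gar} S.~Garoufalidis, \emph{The degree of a $q$-holonomic sequence
is a quadratic quasi-polynomial}, Electron. J. Combin. \textbf{18} (2011),
no.~2, Paper 4.

\bibitem{GX} D.~Ghioca and J.~Xie, \emph{The dynamical Mordell--Lang
conjecture for skew-linear self-maps}, with an appendix by M.~Wibmer, Int.
Math. Res. Not. IMRN (2020), 7433--7453.

\bibitem{GW} N.~Grieve and J.~T.-Y. Wang, \emph{Greatest common divisors
with moving targets and consequences for linear recurrence sequences},
Trans. Amer. Math. Soc. \textbf{373} (2020), 8095--8126.

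\bibitem{Hen} P.~A. Hendriks, \emph{An algorithm for computing a standard
form for second-order linear $q$-difference equations}, J. Pure Appl.
Algebra \textbf{117/118} (1997), 331--352.

\bibitem{Karr} M.~Karr, \emph{Summation in finite terms}, J. Assoc. Comput.
Mach. \textbf{28} (1981), 305--350.

\bibitem{Lev} A.~Levin, \emph{Greatest common divisors and Vojta's
conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215}
(2019), 493--533.

\bibitem{Ol} G.~Olive, \emph{Generalized powers}, Amer. Math. Monthly
\textbf{72} (1965), 619--627.

\bibitem{PS} M.~van~der Put and M.~F. Singer, \emph{Galois theory of
difference equations}, Lecture Notes in Math., vol. 1666, Springer, 1997.

\bibitem{Rub} L.~A. Rubel, \emph{Some research problems about algebraic
differential equations}, Trans. Amer. Math. Soc. \textbf{280} (1983),
43--52.

\bibitem{Rum} R.~Rumely, \emph{Notes on van der Poorten's proof of the
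Hadamard quotient theorem, I, II}, S\'eminaire de Th\'eorie des Nombres,
Paris 1986--87, Progr. Math., vol.~75, Birkh\"auser, 1988.

\bibitem{Sch} A.~Schinzel, \emph{Primitive divisors of the expression
$A^n-B^n$ in algebraic number fields}, J. Reine Angew. Math.
\textbf{268/269} (1974), 27--33.

\bibitem{Wib} M.~Wibmer, \emph{Skolem--Mahler--Lech type theorems and
Picard--Vessiot theory}, J. Eur. Math. Soc. \textbf{17} (2015), 523--533.

\end{thebibliography}

\end{document}
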